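\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
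\newcommand{\ran}{\rangle}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\cusp}{{\operatorname{cusp}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Cuspidal functions on nilpotent extensions of curves]{Cuspidal functions for reductive groups on nilpotent extensions of curves: the exact range of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a special nilpotent extension of length $n\ge 2$ of a curve over a finite field of characteristic $p$, and let $G$ be a split reductive group other than a torus. Braverman, Kazhdan and Polishchuk conjectured that cuspidal functions of fixed level and determinant form a finite-dimensional space, and that cuspidality is equivalent to Hecke-boundedness. They proved this for $G=\GL_2$ and $n=2$. We show that each of the two statements holds at all levels if and only if $n=2$ and every simple factor of $G$ has type $A_1$, type $A_2$, or type $B_2$ with $p\neq 2$. We also give the complete answer for $i$-cuspidal functions, and we prove that Hecke-bounded functions are cuspidal for all $G$ and $n$.
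\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automorphic functions on non-reduced curves}

By a theorem of Harder \cite{H2}, the cusp forms of a given level on a curve over a finite field are all supported on one set which is finite modulo the center. The theory of Hecke operators for curves over a local field (see \cite{BK}) raises the same question for curves over finite quotients of its ring of integers. Braverman, Kazhdan and Polishchuk \cite{BKP} introduced a setting for this question and conjectured that the classical finiteness properties persist. In this paper we determine exactly when they do, for every split reductive group and in every characteristic.

\subsection{Special nilpotent extensions: cuspidality and Hecke-boundedness}

We follow the notation of \cite{BKP}. Let $\ov C$ be a smooth, proper, geometrically connected curve over a finite field $k$ of characteristic $p$. Let $C$ be a {\it special nilpotent extension} of $\ov C$ of length $n$. This means that $C_{\rm red}=\ov C$, that the nilradical $\NN\sub\OO_C$ satisfies $\NN^n=0$, and that $\NN^j/\NN^{j+1}$ is a line bundle on $\ov C$ for $0<j<n$. We write $F$ for the generic stalk of $\OO_C$, and $\OO\sub\A$ for the integral adeles and the adeles of $C$. Their components at a closed point $v$ are $\OO_v\sub F_v$. A bar denotes reduction modulo $\NN$.

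Let $G$ be a split connected reductive group over $\Z$ which is not a torus. Let $G'$ be its derived group and $Z$ its maximal central torus. For an open subgroup $K\sub G(\OO)$ put
$$\Bun_G(C,K)=G(F)\bs G(\A)/K.$$
For a $G/G'$-bundle $L$ on $C$, let $\Bun^L_G(C,K)$ be the part of this set lying over $L$. For a group scheme $H$ and an ideal $I$ of a ring $S$, we write $H(I)$ for the kernel of $H(S)\to H(S/I)$.

\begin{definition}[{\cite[Sec.\ 1.3]{BKP}}]
Let $f$ be a complex-valued function on $\Bun_G(C,K)$.

\noindent
(i) For $0\le i\le n-1$, the function $f$ is {\it $i$-cuspidal} if
$$\int_{U(\NN^iF)\bs U(\NN^i\A)}f(ug)\,du=0$$
for all $g\in G(\A)$ and all unipotent radicals $U$ of proper standard parabolic subgroups. For $i=0$ it is called {\it cuspidal}. The $i$-cuspidal functions supported on $\Bun^L_G(C,K)$ form the space $\C^i_\cusp(\Bun^L_G(C,K))$.

\noindent
(ii) The function $f$ is {\it Hecke-bounded} if, for some finite $S\sub\Bun_G(C,K)$, all its convolutions with compactly supported $K$-biinvariant measures are supported on $Z(\A)S$.
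\end{definition}

\subsection{The conjecture and earlier results}

The conjecture of \cite[Sec.\ 1.3]{BKP}, stated for genus at least $2$, has three parts:
\begin{enumerate}
\item the space $\C^0_\cusp(\Bun^L_G(C,K))$ is finite-dimensional;
\item for $K=G(\OO)$ and $\deg\NN/\NN^2=0$, its dimension obeys an asymptotic formula as $|k|\to\infty$;
\item a function on $\Bun^L_G(C,K)$ is cuspidal exactly when it is Hecke-bounded.
\end{enumerate}
Parts (1) and (3) are proved in \cite[Thm.\ C]{BKP} for $G=\GL_2$ and $n=2$. The corresponding local theory is due to Kazhdan and Yom Din \cite{KY}.

Wong \cite{W} studied groups of higher rank, for $n=2$, $K=G(\OO)$ and $\deg\NN=0$. For $\PGL_3$ and $p>3$, he proved that the Hecke-finite functions are cuspidal and form a finite-dimensional space. For semisimple $G$, under a restriction on $p$, he proved finite-dimensionality for finitely supported $1$-cuspidal functions. He also conjectured \cite[Sec.\ 1.2]{W} that for every $G$ the Harder--Narasimhan types occurring in the supports of cuspidal functions are bounded.

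\subsection{Main results}

Set
$$\ell(G,p)=\begin{cases}2 & \text{if every simple factor of $G$ has type $A_1$, type $A_2$, or type $B_2$ with $p\ne2$,}\\ 1&\text{otherwise.}\end{cases}$$
In the next theorem the genus, the characteristic, the isogeny type of $G$ and the extension $C$ are arbitrary.

\medskip

\noindent
{\bf Theorem A}. {\it Let $0\le i\le n-1$.

\noindent
(1) Assume that $n-i\le\ell(G,p)$. Then for all $K$ and $L$ the space $\C^i_\cusp(\Bun^L_G(C,K))$ is finite-dimensional. Its elements have finite support and are Hecke-bounded.

\noindent
(2) Assume that $n-i>\ell(G,p)$. Then for every $L$ and every sufficiently small $K$, the finitely supported functions in $\C^i_\cusp(\Bun^L_G(C,K))$ form an infinite-dimensional space. Moreover, $\C^i_\cusp(\Bun^L_G(C,K))$ contains functions with infinite support, and these are not Hecke-bounded.}

\medskip

For example, in length $2$ finiteness holds for $\Sp_4$ in odd characteristic, fails for $\Sp_4$ in characteristic $2$, and always fails for $G_2$. On the other hand, $(n-1)$-cuspidal functions form finite-dimensional spaces for all $G$ and $n$.

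The failure in part (2) already occurs in the unramified case, on the curves which come from local fields.

\medskip

\noindent
{\bf Theorem B}. {\it Let $C$ be smooth over a finite local principal ideal ring $A$ of length $n$ with residue field $k$. Assume that $\ov C$ has a $k$-point $v$ with $h^0(\OO_{\ov C}(2v))=1$. Then Theorem A(2) holds for $K=G(\OO)$ and the trivial bundle $L$.}

\medskip

Such a point exists whenever $\ov C$ has genus $g_{\ov C}\ge2$ and more than $2g_{\ov C}+2$ rational points. So for $n>\ell(G,p)$ part (2) of the conjecture fails as well. Likewise, Wong's conjectural bound on the supports of cuspidal functions fails when $\ell(G,p)=1$. We do not study the asymptotic formula in the range $n\le\ell(G,p)$.

One half of part (3) is true without restrictions.

\medskip

\noindent
{\bf Theorem C}. {\it For all $G$, $n$ and $K$, every Hecke-bounded function on $\Bun_G(C,K)$ is cuspidal.}

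\medskip

The proof uses very few Hecke operators. It also gives the conjecture of \cite[Sec.\ 1.4]{BKP} on weakly Hecke-bounded functions for $\GL_2$, in every length. Theorems A and C together give the following.

\medskip

\noindent
{\bf Corollary D}. {\it For given $C$ and $G$ the following are equivalent:
\begin{enumerate}
\item $\C^0_\cusp(\Bun^L_G(C,K))$ is finite-dimensional for all $K$ and $L$;
\item for all $K$ and $L$, the cuspidal functions on $\Bun^L_G(C,K)$ are exactly the Hecke-bounded ones;
\item $n\le\ell(G,p)$.
\end{enumerate}}

\subsection{Methods}

For Theorem A(1) we start from the Fourier expansion along the last congruence subgroup, which is used in \cite[Sec.\ 3]{BKP} and in \cite{W}. Its terms are indexed by Higgs fields $\eta$. We show that a term vanishes if the stabilizer of $\eta$ in a suitable unipotent radical is a sufficiently positive vector bundle. In types $A_1$, $A_2$ and $B_2$ such a radical exists as soon as the $G$-bundle is very unstable.

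For Theorem A(2) the guiding picture is an elementary transformation along $\ov C$, as in Langton's work \cite{L}. The trivial bundle has such transformations with arbitrarily unstable reduction. We construct Poincar\'e series of fixed level which do not vanish on them. Most of the characters defining these series are modelled on Kostant's cyclic elements \cite{Ko} and on the affine generic and stable characters of \cite{GR,RY}. Here the valuation is taken in the nilpotent direction, so the residue field is the global field $\ov F$.

Section \ref{gen-sec} recalls reduction theory and proves Theorem C. Theorem A(1) is proved in Section \ref{fin-sec}. In Section \ref{poincare-sec} we attach infinitely many $i$-cuspidal functions to what we call a wall datum. In Section \ref{data-sec} we construct wall data and prove Theorems A(2) and B.

\section{Bounded sets and Hecke operators}\label{gen-sec}

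In this section $G$ and $n$ are arbitrary.

\subsection{Notation and reduction theory}\label{red-sec}

Fix a generator $\eps$ of the maximal ideal of $F$. In the setting of Theorem B we take $\eps\in A$. For $j<n$, multiplication by $\eps^j$ identifies $\ov\A$ with $\eps^j\A/\eps^{j+1}\A$ and $\ov F$ with $\eps^jF/\eps^{j+1}F$. Hence $G(\eps F)\bs G(\eps\A)$ is compact, and so is $U(\eps^iF)\bs U(\eps^i\A)$ for a unipotent radical $U$. For an adelic $1$-form $\omega'$ on $\ov C$ put
$$\psi_{\ov C}(\omega')=\exp\Bigl(\frac{2\pi\sqrt{-1}}{p}\sum_v\operatorname{Tr}_{k(v)/\F_p}\operatorname{Res}_v\omega'\Bigr).$$
Fix a nonzero rational $1$-form $\omega$. Then $\psi(x)=\psi_{\ov C}(x\omega)$ is a nontrivial character of $\ov\A/\ov F$.

Let $B=TU_B$ be the standard Borel subgroup, $W$ the Weyl group, $u_\alpha$ the root homomorphisms, and $E_\alpha\in\fg$ the corresponding Chevalley root vectors. For $g\in G(\A)$, let $\fg_g$ be the vector bundle on $\ov C$ with generic fibre $\fg(\ov F)$ and adelic lattice $\Ad(\ov g)\fg(\ov\OO)$. For a subspace $\mathfrak e\sub\fg(\ov F)$, let $\mathfrak e_g\sub\fg_g$ be the subbundle with generic fibre $\mathfrak e$.

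Write $\ov g\in U_B(\ov\A)\tau G(\ov\OO)$ with $\tau\in T(\ov\A)$. Let $d_\alpha(g)$ be the degree of the line bundle with lattice $\alpha(\tau)\ov\OO$. For a standard parabolic subalgebra $\fq$ with nilradical $\fu$, both $\fu_g$ and $(\fg_g/\fq_g)^\vee$ are filtered by line bundles of degrees $d_\alpha(g)$, where $\alpha$ runs over the roots of $\fu$.

By Harder's reduction theory \cite{H1} there is a constant $c_0\geq0$ with the following property: every coset in $G(F)\bs G(\A)$ contains an element $g$ with $d_\alpha(g)\ge-c_0$ for all simple $\alpha$. We call such $g$ {\it reduced}.

We call a subset of $\Bun_G(C,K)$ {\it bounded} if its image in $\Bun_{G^{\rm ad}}(\ov C)$ is finite. The degrees of the subbundles of a vector bundle are bounded above. Applying this to the nilradical of the Borel subalgebra, we see that the $d_\alpha$ are bounded on the reduced representatives of a bounded set. Conversely, suppose that the $d_\alpha$ are bounded on some set of representatives of a subset. The compactness statements above and the finiteness of the class number then show that the subset lies in $Z(\A)S$ with $S$ finite, and that it meets each $\Bun^L_G(C,K)$ in a finite set. In particular it is bounded, and every bounded set has these two properties.

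\subsection{Proof of Theorem C}

For every maximal standard parabolic subgroup $Q=MU$, fix $\lambda_Q\in X_*(T)$ which is zero on the roots of $M$ and positive on those of $U$. Let $v$ be a point with $G(\OO_v)\sub K$, and let $\varpi\in\OO_v$ lift a uniformizer of $\ov\OO_v$. Consider the Hecke operator
$$T_{Q,\varpi}f(g)=\int_{G(\OO_v)}f(gx\lambda_Q(\varpi))\,dx.$$
For $\GL_2$ and $\lambda_Q=(0,-1)$ these are, up to scalars, the operators which define weak Hecke-boundedness in \cite{BKP}. The next proposition therefore implies both Theorem C and the conjecture of \cite[Sec.\ 1.4]{BKP}. Its proof extends the maximality argument of \cite[Sec.\ 5.3]{BKP}. The openness of the big cell replaces the explicit Iwasawa decomposition used there.

\begin{prop}
Let $f$ be a function on $\Bun_G(C,K)$. Assume that $f$ and all its images under products of the operators $T_{Q,\varpi}$, with $v$ outside a finite set $\Sigma$, are supported on one bounded set. Then $f$ is cuspidal.
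\end{prop}

\begin{proof}
It suffices to treat the constant term $C_Q$ along a maximal $Q=MU$. Let $w$ span the line $\det\fu\sub\bigwedge^{\dim\fu}\fg$. Put
$$\delta(g)=\deg\fu_g=\sum_v\deg(v)\val_v(\ov g_v^{-1}w),$$
where the valuation of a vector is the minimum of the valuations of its coordinates. The function $\delta$ is left $U(\A)$-invariant and is bounded above on the preimage of a bounded set.

Suppose that $C_Qf\ne0$. Let $f'$ run over the functions in the statement. Among all pairs $(f',g)$ with $C_Qf'(g)\ne0$, choose one with $\delta(g)$ maximal. Choose $v\notin\Sigma$ with $g_v\in G(\OO_v)\sub K$. We may assume that $g_v=1$. Put $\tau=\lambda_Q(\varpi)$. Then
\begin{equation}\label{hecke-eq}
C_Q(T_{Q,\varpi}f')(g\tau^{-1})=\int_{G(\OO_v)}C_Qf'(g\tau^{-1}x\tau)\,dx.
\end{equation}
The left side is zero, because $\delta(g\tau^{-1})>\delta(g)$.

The vector $w$ spans the highest $\lambda_Q$-weight space of $\bigwedge^{\dim\fu}\fg$. Hence $\ov\tau^{-1}\ov x^{-1}\ov\tau w$ has valuation $\ge0$, with equality exactly when the $w$-coefficient of $\ov x^{-1}w$ is a unit. By the Bruhat decomposition, equality means that the image of $x$ in $G(k(v))$ lies in the big cell $UQ^-$, where $Q^-$ is the opposite parabolic subgroup. The big cell is open, so this is the same as $x\in U(\OO_v)Q^-(\OO_v)$.

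For all other $x$ the integrand in \eqref{hecke-eq} vanishes by maximality. For $x\in U(\OO_v)Q^-(\OO_v)$ we have $\tau^{-1}x\tau\in U(F_v)G(\OO_v)$, so the integrand equals $C_Qf'(g)$. Thus the right side of \eqref{hecke-eq} is nonzero, a contradiction.
\end{proof}

\section{The finite range: bounds on support}\label{fin-sec}

Convolution preserves $i$-cuspidality. So, by Sec.\ \ref{red-sec}, Theorem A(1) is a consequence of the following statement, which we prove in this section.

\begin{prop}\label{bounded-prop}
If $n-i\le\ell(G,p)$, then all $i$-cuspidal functions on $\Bun_G(C,K)$ are supported on one bounded set.
\end{prop}

For $n=1$ this is the classical theorem quoted in the introduction (\cite{H2}; see also \cite[I.2.9]{MW}). So let $n\ge2$. Shrinking $K$, we may assume that it is normal in $G(\OO)$. Throughout the section, $f$ is $i$-cuspidal.

\subsection{Fourier expansion and the case $i=n-1$}\label{fourier-sec}

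The subgroup $G(\eps^{n-1}\A)=1+\eps^{n-1}\fg(\ov\A)$ is abelian and normal. For $\eta\in\fg^\vee(\ov F)$ put
$$f_\eta(g)=\int_{\fg(\ov\A)/\fg(\ov F)}f((1+\eps^{n-1}X)g)\,\psi(-\eta(X))\,dX.$$
Then $f=\sum_\eta f_\eta$, and $f_{\ov\gamma\eta}(\gamma g)=f_\eta(g)$ for $\gamma\in G(F)$. If $f_\eta(g)\ne0$, the character $\psi\circ\eta$ is trivial on $G(\eps^{n-1}\A)\cap gKg^{-1}$. Hence there is an effective divisor $D$ on $\ov C$, independent of $f$, $\eta$ and $g$, such that
\begin{equation}\label{higgs-eq}
f_\eta(g)\ne0\ \Longrightarrow\ \eta\text{ extends to a morphism }\fg_g\to\OO_{\ov C}(D).
\end{equation}
In particular, the expansion is finite on compact sets.

Let $g$ be reduced and let $\alpha$ be a simple root. Let $Q=MU$ be the maximal standard parabolic subgroup such that $\alpha$ is a root of $\fu$. Let $d$ be the minimum of $d_\beta(g)$ over the roots $\beta$ of $\fu$. Then $d\to\infty$ as $d_\alpha(g)\to\infty$. So it is enough to find a constant, independent of $f$ and $g$, such that all $f_\eta(g)$ vanish when $d$ exceeds it.

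If $d>\deg D$, then by \eqref{higgs-eq} only $\eta\in\fu^\perp$ need be considered. If $i=n-1$, then $f_\eta=0$ for such $\eta$, as one sees by integrating first over $\fu(\ov\A)/\fu(\ov F)$. This proves Proposition \ref{bounded-prop} for $i=n-1$.

\subsection{Integrals over stabilizers}

For the rest of the section $i=n-2$ and $\ell(G,p)=2$. Let $Q=MU$ be any maximal standard parabolic subgroup. For $\eta\in\fu^\perp(\ov F)$ put
$$\fu_\eta=\{a\in\fu(\ov F)\ |\ \eta([a,\fg])=0\}.$$

Suppose that $Q$ is attached to a factor of type $B_2$. Since $p\ne2$, we have $\fg=\fsp_4\oplus\fg_1$, where $\Sp_4$ acts trivially on $\fg_1$. The trace form identifies $\eta|_{\fsp_4}$ with an element $\xi\in\fq\cap\fsp_4$, and $\fu_\eta=\ker(\ad\xi|_\fu)$. We write the roots of $\fsp_4$ as $\pm e_1\pm e_2$, $\pm2e_1$, $\pm2e_2$. The {\it Siegel} radical has roots $2e_1,e_1+e_2,2e_2$. The {\it Klingen} radical has roots $2e_1,e_1\pm e_2$; it is a Heisenberg algebra with center $\fz=\fg_{2e_1}$.

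\begin{lemma}\label{linear-lem}
There is a $Q$-equivariant isomorphism of $k$-varieties $\exp:\fu\to U$ with the following properties.

\noindent
(i) It is a homomorphism, except in the Klingen case, where $\exp(a)\exp(b)=\exp(a+b+\frac12[a,b])$.

\noindent
(ii) For $\eta,\eta'\in\fu^\perp(\ov F)$, the equation $\exp(a)\eta=\eta'$ is a system of inhomogeneous linear equations in $a$. For $\eta'=\eta$ it defines $\fu_\eta$.
\end{lemma}

\begin{proof}
Outside the Klingen case, $Q$ comes from a grading of $\fg$ with degrees $-1,0,1$. Put $\exp(\sum a_\beta E_\beta)=\prod u_\beta(a_\beta)$. Then $\Ad(\exp a)X\equiv X+[a,X]$ modulo $\fu$, which gives (ii). In the Klingen case every $a\in\fu\sub\fsp_4$ satisfies $a^2=0$. Put $\exp(a)=1+a$. The equation in (ii) then says that $(1+a)\xi=\xi'(1+a)$ and $\eta|_{\fg_1}=\eta'|_{\fg_1}$.
\end{proof}

Let $\sU$ be the group $U$ if $i=0$, and the vector group $\fu$ if $i>0$. Thus $U(\eps^i\A)/U(\eps^{i+1}\A)=\sU(\ov\A)$. In both cases we identify $\sU$ with $\fu$ as a variety. Then $\fu_\eta$ defines a subgroup $\sU_\eta\sub\sU$.

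For $\eta\in\fu^\perp$ and $u\in U(\eps^i\A)$, the value $f_\eta(ug)$ depends only on the image $a\in\sU(\ov\A)$ of $u$. As a function of $a$ it is left $\sU_\eta(\ov F)$-invariant. For $\nu\in G(\eps\A)$ with $\nu\equiv1+\eps X$ modulo $\eps^2$ we have
\begin{equation}\label{comm-eq}
u\nu u^{-1}\nu^{-1}=\begin{cases}1+\eps^{n-1}(\Ad(\ov u)X-X),& i=0,\\ 1+\eps^{n-1}[a,X],& i>0.\end{cases}
\end{equation}

\begin{lemma}\label{isolate-lem}
For $\eta\in\fu^\perp(\ov F)$ and $g\in G(\A)$ one has $\int_{\sU_\eta(\ov F)\bs\sU_\eta(\ov\A)}f_\eta(ug)\,du=0$.
\end{lemma}

\begin{proof}
Let $i>0$. Then $G(\eps^{n-1}\A)$ is central in $G(\eps\A)$. So $f_\eta$ is left $G(\eps F)$-invariant, and its integrals over $U(\eps^iF)\bs U(\eps^i\A)$ vanish. Apply this at the point $\nu g$ with $\nu\in G(\eps F)$. By \eqref{comm-eq},
$$\int_{\fu(\ov\A)/\fu(\ov F)}\psi(\eta([a,X]))f_\eta(ug)\,da=0\quad\text{for all }X\in\fg(\ov F).$$
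The characters occurring here are all the characters of $\fu(\ov\A)/\fu(\ov F)$ which are trivial on $\fu_\eta\otimes\ov\A$. The assertion follows.

Now let $i=0$, so that $n=2$. Let $\Omega\sub U(\ov\A)$ be a compact open fundamental domain for $U(\ov F)$. For $X\in\fg(\ov\A)$, the vanishing of the constant term at $(1+\eps X)g$ reads
$$\sum_{\eta'\in\fu^\perp(\ov F)}\int_\Omega\psi\bigl((u^{-1}\eta')(X)\bigr)f_{\eta'}(ug)\,du=0.$$
Consider the compactly supported measure $f_{\eta'}(ug)\,du$ on $\Omega\times\fu^\perp(\ov F)$. Push it forward to $\fg^\vee(\ov\A)$ by $(u,\eta')\mapsto u^{-1}\eta'$. The resulting measure has zero Fourier transform, so it is zero.

Restrict it to the Borel set $U(\ov\A)\eta$. A linear system over $\ov F$ which is solvable over $\ov\A$ is solvable over $\ov F$. So by Lemma \ref{linear-lem} only the elements $\eta'=\gamma\eta$ with $\gamma\in U(\ov F)/\sU_\eta(\ov F)$ contribute. We have $f_{\gamma\eta}(ug)=f_\eta(\gamma^{-1}ug)$, and the sets $\gamma^{-1}\Omega$ form a fundamental domain for $\sU_\eta(\ov F)$ in $U(\ov\A)$. Hence the measure $f_\eta(ug)\,du$ on $\sU_\eta(\ov F)\bs U(\ov\A)$ has zero push-forward to $\sU_\eta(\ov\A)\bs U(\ov\A)$. This push-forward has a continuous density, whose value at $1$ is the required integral.
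\end{proof}

Enlarge $D$ so that, for every $Q$, the image of $K\cap U(\eps^i\A)$ in $\sU(\ov\A)$ contains $\fu(\ov\OO(-D))$. Put $c=2g_{\ov C}+\deg D$.

\begin{lemma}\label{vanish-lem}
Let $\eta\in\fu^\perp(\ov F)$ and $g\in G(\A)$. If $\fu_\eta=0$, or if all Harder--Narasimhan slopes of $(\fu_\eta)_g$ are greater than $c$, then $f_\eta(g)=0$.
\end{lemma}

\begin{proof}
Let $\Lambda\sub\sU_\eta(\ov\A)$ be the adelic lattice of $(\fu_\eta)_g(-D)$. This bundle has no $H^1$. So $\sU_\eta(\ov\A)=\sU_\eta(\ov F)\Lambda$ if $\sU_\eta$ is abelian. Otherwise $\sU_\eta$ is the whole Klingen radical. Then $\fu_g/\fz_g$ and $\fz_g\simeq\det(\fu_g/\fz_g)$ both have slopes greater than $c$, and the same equality follows in two steps.

By the Iwasawa decomposition of $\ov g$, we can write $g=\nu qx$ with $\nu\in G(\eps\A)$, $q\in Q(\A)$ and $x\in G(\OO)$. Every element of $\Lambda$ has a lift $u\in q(K\cap U(\eps^i\A))q^{-1}$. Since $K$ is normal in $G(\OO)$, we get $ug\in(u\nu u^{-1}\nu^{-1})gK$. By \eqref{comm-eq}, the character $\psi\circ\eta$ is trivial on this commutator. Hence $f_\eta(ug)=f_\eta(g)$. The integrand in Lemma \ref{isolate-lem} is therefore constant, and so it is zero.
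\end{proof}

\subsection{Slopes of stabilizers}

\begin{lemma}\label{kernel-lem}
Let $\EE$ and $\EE'$ be vector bundles of rank $m$, filtered by line bundles with the same multiset of degrees, all at least $d$. If the kernel of a map $\EE\to\EE'(D)$ has rank one, then its degree is at least $d-(m-1)\deg D$.
\end{lemma}

\begin{proof}
The filtration induced on the image has $m-1$ nonzero graded pieces, and each embeds in the corresponding piece of $\EE'(D)$. So the image has degree at most $\deg\EE-d+(m-1)\deg D$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{bounded-prop}]
Let $g$, $Q$ and $d$ be as in Sec.\ \ref{fourier-sec}, with $d>c+2\deg D$. Suppose that $f_\eta(g)\ne0$. Then $\eta\in\fu^\perp$, and the pairing $\eta([a,X])$ defines a map $\fu_g\to(\fg_g/\fq_g)^\vee(D)$ with kernel $(\fu_\eta)_g$. If $\dim\fu_\eta$ equals $0$, $1$ or $\dim\fu$, Lemmas \ref{kernel-lem} and \ref{vanish-lem} give a contradiction. This settles types $A_1$ and $A_2$, where $\dim\fu\le2$.

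There remains type $B_2$ with $\dim\fu_\eta=2$, so that $\ad\xi|_\fu$ has rank one.

In the Siegel case, the Levi component $Y\in\mathfrak{gl}_2$ of $\xi$ acts on $\fu$ by the symmetric square. If $Y$ has eigenvalues $s,s'$, the eigenvalues on $\fu$ are $2s$, $s+s'$, $2s'$. Two of them vanish, so $Y$ is nilpotent. Since $p\ne2$, its rank on $\fu$ is then $0$ or $2$. So this case does not occur.

In the Klingen case, let $(s,Y)\in\mathfrak{gl}_1\oplus\mathfrak{sl}_2$ be the Levi component of $\xi$. It acts by $2s$ on $\fz$ and by $s+Y$ on $\fu/\fz$. If $s\ne0$, both operators are nonzero and the rank is at least $2$. So $s=0$ and $\fz\sub\fu_\eta$.

Suppose that $Y\ne0$. Then $(\fu_\eta)_g/\fz_g$ is the kernel of the map $\fu_g/\fz_g\to(\fu_g/\fz_g)(D)$ induced by $\ad\xi$. By Lemma \ref{kernel-lem} it has degree at least $d-\deg D$. Also $\deg\fz_g\ge d$. So Lemma \ref{vanish-lem} again gives a contradiction.

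Finally suppose that $Y=0$, so that $\xi\in\fu\setminus\fz$. Here we change the parabolic subgroup. Replacing $(g,\eta)$ by $(\gamma g,\ov\gamma\eta)$ with $\gamma\in M(F)$ does not change $\deg\fz_g$. So we may assume that $\xi\equiv E_{e_1-e_2}$ modulo $\fz$. Then $\xi$ lies in the Siegel parabolic subalgebra, so $\eta$ vanishes on its nilradical $\fu'$. The Levi component of $\xi$ in $\mathfrak{gl}_2$ is $E_{e_1-e_2}$, and therefore $\fu'_\eta=\fz$. Lemma \ref{vanish-lem}, applied to the Siegel parabolic subgroup, gives $f_\eta(g)=0$.
\end{proof}

\section{Poincar\'e series with unbounded support}\label{poincare-sec}

In this section $G$ is simple and adjoint, $\theta$ is its highest root, and $0\le i\le n-2$. We fix a closed point $v$ of $\ov C$. In the setting of Theorem B it is the given point.

\subsection{Filtrations in the nilpotent direction}\label{MP-sec}

A local principal ideal ring is a quotient of a principal ideal domain \cite[Thm.\ 1]{Hu}. After completing, we can write $F=R/\eps^nR$, where $R$ is a complete discrete valuation ring with uniformizer $\eps$ and residue field $\ov F$. Let $\KK$ be its field of fractions.

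For an affine root $a=\alpha+j$ put $u_a(z)=u_\alpha(\eps^jz)$. For $y\in X_*(T)\otimes\R$ and $s\ge0$, let $G_{y,s}\sub G(\KK)$ be generated by $T(\eps^{\lceil s\rceil}R)$ and the $u_a(R)$ with $a(y)\ge s$. Put $G_{y,s+}=\bigcup_{s'>s}G_{y,s'}$, and define $\fg_{y,s}$ and $\fg_{y,s+}$ in the same way. Let $V_{y,s}$ be the sum of the root lines $\fg_\alpha$ with $s-\alpha(y)\in\Z$, together with $\ft$ if $s\in\Z$. We regard it as a vector group over $k$.

We use the following standard facts (\cite[\S\S6--7]{BT}, \cite{MP}). For split groups they follow from Chevalley's commutator relations and the Bruhat decomposition, with no condition on the residue field.

\begin{enumerate}
\item[(F1)] For $s>0$, every element of $G_{y,s}$ is uniquely a product $\prod_{\alpha<0}u_\alpha(z_\alpha)\cdot\tau\cdot\prod_{\alpha>0}u_\alpha(z_\alpha)$, in a fixed order, with $\tau\in T(\eps^{\lceil s\rceil}R)$ and $z_\alpha\in\eps^{\lceil s-\alpha(y)\rceil}R$.
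\item[(F2)] We have $[G_{y,s},G_{y,s'}]\sub G_{y,s+s'}$, and for $s,s'>0$ the commutator induces the Lie bracket on the graded pieces. Also $G_{y,0}/G_{y,0+}=H_y(\ov F)$, where $H_y\supset T$ is the reductive group whose roots are the $\alpha$ with $\alpha(y)\in\Z$.
\item[(F3)] For $0<s\le s'<\min(2s,s+1)$, the leading coefficients of the coordinates in (F1) give a $G_{y,0}$-equivariant isomorphism
$$G_{y,s}/G_{y,s'+}\simeq\fg_{y,s}/\fg_{y,s'+}=\bigoplus_{s\le s''\le s'}V_{y,s''}(\ov F).$$
For $s'=s$ we denote the resulting homomorphism by $\kappa_s:G_{y,s}\to V_{y,s}(\ov F)$.
\item[(F4)] For a parabolic subgroup $Q\supset T$ we have $G(\KK)=G_{y,0}WQ(\KK)$. This holds for any split reductive group over any discretely valued field.
\end{enumerate}

For an $R$-algebra $S$, let $I(S)\sub G(S)$ be the preimage of $B(S/\eps S)$. Let $y$ lie in the closed fundamental alcove and let $s>0$. Then $G_{y,s}$ is a normal subgroup of $I(R)$, and it lies in $G(\eps^iR)$ if $s>i$. The products in (F1), with coordinates in $S=F$, $F_v$ or $\A$, define subsets $G_{y,s}(S)\sub I(S)$.

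Identities among the coordinates pass from $R$ to $F$ by reduction, then to each completion by density, and then to $\A$ place by place. So $G_{y,s}(S)$ is a normal subgroup of $I(S)$. For the same reason, a homomorphism given by leading coefficients at powers $\eps^j$ with $j\le n-1$ induces a continuous homomorphism on $G_{y,s}(\A)$, with the same equivariance under $I$. The quotient $G_{y,s}(F)\bs G_{y,s}(\A)$ is compact.

\subsection{Elliptic characters}

Let $J=G_{y,r}$, where $y$ is in the closed fundamental alcove, $r>0$ and $J\sub G(\eps^iR)$.

\begin{definition}
Let $\chi$ be a continuous unitary character of $J(\A)$ which is trivial on $J(F)$. Let $\chi_v$ be its pull-back under $J\to J(F)\to J(F_v)\sub J(\A)$. We call $\chi$ {\it elliptic} if $\chi_v$ is nontrivial on $J\cap U(\KK)$ for the unipotent radical $U$ of every proper parabolic subgroup of $G_\KK$.
\end{definition}

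\begin{lemma}\label{poincare-lem}
Let $\chi$ be elliptic. Let $g\in G(\A)$ and put $\Gamma=G(F)\cap gKg^{-1}$. Assume that
\begin{enumerate}
\item $\chi$ is trivial on $J(\A)\cap gKg^{-1}$;
\item $G(F)\cap J(\A)gKg^{-1}=J(F)\Gamma$.
\end{enumerate}
Then there is a finitely supported $i$-cuspidal function $f$ on $\Bun_G(C,K)$ with $f(g)\ne0$.
\end{lemma}

\begin{proof}
By (1), there is a function $\varphi$ supported on $J(\A)gK$ with $\varphi(jgx)=\chi(j)$ for $j\in J(\A)$ and $x\in K$. Put
$$f(g')=\sum_{\gamma\in J(F)\bs G(F)}\varphi(\gamma g').$$
Since $J(F)\bs J(\A)$ is compact, the sum is finite on compact sets and $f$ has finite support. By (2), every nonzero term of $f(g)$ equals $1$. So $f(g)>0$.

Unfolding writes the integral of $f(ug')$ over $U(\eps^iF)\bs U(\eps^i\A)$ as a finite sum of absolutely convergent integrals
$$\int_{\Delta\bs U'}\varphi(u\gamma g')\,du,\qquad U'=\gamma U(\eps^i\A)\gamma^{-1},\quad\Delta=J(F)\cap U',$$
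with $\gamma\in G(F)$. Lift $\gamma$ to $\widetilde\gamma\in G(R)$. Since $J\sub G(\eps^iR)$, the group $J\cap\widetilde\gamma U(\KK)\widetilde\gamma^{-1}$ lies in $\widetilde\gamma U(\eps^iR)\widetilde\gamma^{-1}$. By ellipticity, $\chi$ is therefore nontrivial on the closed nilpotent group $J(\A)\cap U'$. Integrating first over $\Delta\bs(J(\A)\cap U')$ gives zero.
\end{proof}

\subsection{Wall data}

By the {\it wall} we mean the face $\theta(y)=1$ of the closed fundamental alcove. Define $\iota:\SL_2\to G$ over $\Z[\eps^{\pm1}]$ by
$$\iota\mat1z01=u_\theta(\eps^{-1}z),\qquad\iota\mat10z1=u_{-\theta}(\eps z),\qquad\iota\mat z00{z^{-1}}=\theta^\vee(z).$$
For $y$ on the wall we have $\iota(\SL_2(R))\sub G_{y,0}$. This group acts on each $V_{y,s}(\ov F)$ through a linear representation of $\SL_2$ defined over $k$. The map $\iota$ has a pole in $\eps$, so it does not reduce to $F$. However, its restriction to the lower triangular matrices has no pole and takes values in $I$.

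\begin{definition}
A {\it wall datum} consists of the following.
\begin{enumerate}
\item A group $J=G_{y,r}$ with $y$ on the wall and $i<r\le i+1$.
\item A vector group $V$ over $k$, with an algebraic action of $\SL_2$ by group automorphisms (not necessarily linear ones).
\item A homomorphism $\kappa:J\to V(\ov F)$, given by leading coefficients at powers $\eps^j$ with $j\le n-1$, such that $\kappa(\iota(\sigma)x\iota(\sigma)^{-1})=\ov\sigma\kappa(x)$ for $\sigma\in\SL_2(R)$.
\item A character $\chi$ of $V(\ov\A)/V(\ov F)$ such that $\chi\circ\kappa$ is elliptic.
\end{enumerate}
The datum is {\it unramified} if $\chi$ is trivial on $V(\ov\OO)$.
\end{definition}

Ellipticity is a condition inside $G(\KK)$, so it is preserved under conjugation by $\iota(\SL_2(R))$. Therefore a wall datum gives an elliptic character
$$\chi^\sigma(x)=\chi(\ov\sigma^{-1}\kappa(x))$$
of $J(\A)$ for every $\sigma\in\SL_2(F)$. We now show that infinitely many of these characters give nonzero Poincar\'e series of the same level.

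\begin{prop}\label{wall-prop}
Assume that a wall datum exists.

\noindent
(a) There are an open subgroup $K\sub G(\OO)$, elements $g_m\in G(\A)$ and finitely supported $i$-cuspidal functions $f_m$ on $\Bun_G(C,K)$, defined for all large $m$, such that $f_m(g_m)\ne0$. The $g_m$ come from the simply connected cover of $G$, and the bundles $\fg_{g_m}$ are pairwise non-isomorphic.

\noindent
(b) If $C$ is smooth over a ring $A$ as in Theorem B and the datum is unramified, one can take $K=G(\OO)$.
\end{prop}

\begin{proof}
The group $J$ does not change if we first decrease $r$ slightly and then move $y$ very slightly along the wall. So we may assume that $1-\theta$ is the only positive affine root vanishing at $y$. Then $H_y$ has roots $\pm\theta$. Passing to its adjoint group gives a homomorphism $\pi$ from $I(\A)$ to the lower triangular subgroup of $\PGL_2(\ov\A)$. It is trivial on $G_{y,0+}(\A)$, and
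$$\pi(\iota(b))=\ov b\ \text{ for lower triangular }b,\qquad\pi(\tau)=\operatorname{diag}(\theta(\ov\tau),1)\ \text{ for }\tau\in T(\A).$$
For $0<s<r$, an affine root $\alpha+j$ with value $s$ at $y$ has $j\le s+1<n$. So $\kappa_s$ is defined on $G_{y,s}(\A)$.

\medskip\noindent
{\bf The level.} In case (a), choose $K$ so small that
\begin{itemize}
\item $K$ has trivial image in $G(k(v))$, and $\pi(K\cap I(\A))\sub\PGL_2(\ov\OO)$;
\item $\kappa_s(K\cap G_{y,s}(\A))\sub V_{y,s}(\ov\OO(-v))$ for $0<s<r$;
\item $\chi$ is trivial on $\SL_2(\ov\OO)\cdot\kappa(K\cap J(\A))$.
\end{itemize}
This is possible by continuity and the compactness of $\SL_2(\ov\OO)$. In case (b), take $K=G(\OO)$. Here $\eps\in A$, so $\pi$, $\kappa_s$ and $\kappa$ take integral values on integral elements. In particular, the last condition still holds.

\medskip\noindent
{\bf The bundles.} Let $\widetilde v$ be an effective Cartier divisor on $C$ reducing to $v$. For large $m$ we have $H^1(C,\OO_C((m-1)\widetilde v))=0$. So there is a section $\phi\in H^0(C,\OO_C(m\widetilde v))\sub F$ which generates this sheaf at $v$. Thus $\phi$ is integral away from $v$, and $\phi^{-1}\in\OO_v$. Put $\sigma=\mat1\phi01$. The identity
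$$\begin{pmatrix}1&\phi\\0&1\end{pmatrix}=\begin{pmatrix}\phi&0\\1&\phi^{-1}\end{pmatrix}\begin{pmatrix}\phi^{-1}&1\\-1&0\end{pmatrix}$$
shows that $\sigma=bo$ with $o\in\SL_2(\OO)$, where $b\in\SL_2(\A)$ equals $\mat\phi01{\phi^{-1}}$ at $v$ and $1$ elsewhere.

Set $g=g_m=\iota(b)\in I(\A)$. Its only nontrivial component is $u_{-\theta}(\eps\phi^{-1})\theta^\vee(\phi)$, at $v$. We have $\ov g=\theta^\vee(\zeta)$, where $\zeta$ is the idele equal to $\ov\phi$ at $v$ and to $1$ elsewhere. So $\fg_g$ is a sum of line bundles, the largest of which has degree $2m\deg v$.

We check the hypotheses of Lemma \ref{poincare-lem} for $\chi^\sigma$. For $x\in K\cap J(\A)$ we have
$$\chi^\sigma(gxg^{-1})=\chi(\ov\sigma^{-1}\ov b\,\kappa(x))=\chi(\ov o^{-1}\kappa(x))=1,$$
which is (1). For (2), let $\gamma=jgxg^{-1}\in G(F)$ with $j\in J(\A)$ and $x\in K$. We move $\gamma$ into $J(F)$ by right multiplications with elements of $\Gamma$.

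\medskip\noindent
{\bf Step 1}. {\it We may assume that $\ov\gamma\in U_B(\ov F)\tau$ with $\tau\in T(k)$, and that $\tau=1$ in case (a).}

The variety $G/U_B$ is quasi-affine. So there are finitely many Weyl modules, with highest weight vectors $w_\lambda$, such that $x'\mapsto(x'w_\lambda)_\lambda$ is an immersion of $G/U_B$. We may assume that the $\lambda$ span $X^*(T)\otimes\Q$.

Since $\ov j\in U_B(\ov\A)$, the component of weight $\mu$ of $\ov\gamma^{-1}w_\lambda$ is $\zeta^{-\lan\lambda-\mu,\theta^\vee\ran}$ times that of $\ov x^{-1}w_\lambda$. Here $\lan\lambda-\mu,\theta^\vee\ran\ge0$, and $\zeta^{-1}\in\ov\OO$ vanishes at $v$. So this component is rational and everywhere integral, hence constant. It is zero if $\lan\lambda-\mu,\theta^\vee\ran>0$. In case (a), evaluation at $v$ gives $\ov\gamma^{-1}w_\lambda=w_\lambda$, so that $\ov\gamma\in U_B(\ov F)$.

In case (b) we get $\ov\gamma^{-1}\in\gamma_0U_B(\ov F)$ with $\gamma_0\in G(k)$. If $\gamma_0\in BwB$, then $\gamma_0w_\lambda$ has a nonzero component of weight $w\lambda$. Hence $w$ fixes $\theta^\vee$, and $\gamma_0$ lies in the standard parabolic subgroup defined by $\theta^\vee$. So we can take $\gamma_0=\gamma_1\tau^{-1}$, where $\tau\in T(k)$ and $\gamma_1$ is a product of elements of the groups $u_\alpha(k)$ with $\lan\alpha,\theta^\vee\ran=0$. For these $\alpha$ the group $u_\alpha(A)$ commutes with $g$, so it lies in $\Gamma$. We multiply $\gamma$ by a lift of $\gamma_1$ to $\Gamma$.

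\medskip\noindent
{\bf Step 2}. {\it We may assume that $\gamma\in G_{y,0+}(F)$.}

Now $\gamma\in I(F)$ and $x\in K\cap I(\A)$. The element $\ov\sigma^{-1}\pi(\gamma)\ov\sigma=\ov o^{-1}\pi(x)\ov o$ is rational and integral, so it lies in $\PGL_2(k)$. It fixes the non-constant point $\ov\sigma^{-1}[0:1]=[-\ov\phi:1]$ of $\mathbb P^1(\ov F)$, so it is trivial. Thus $\pi(\gamma)=1$, and in particular $\theta(\tau)=1$. In case (b), the Teichm\"uller lift of $\tau$ to $T(A)$ then commutes with $g$ and lies in $\Gamma$, so we can remove $\tau$. Now $\ov\gamma\in U_B(\ov F)$ and $\pi(\gamma)=1$, which means that $\gamma\in G_{y,0+}(F)$.

\medskip\noindent
{\bf Step 3}. {\it If $\gamma\in G_{y,s}(F)$ with $0<s<r$, we may assume that $\gamma\in G_{y,s+}(F)$.}

We have $x\in K\cap G_{y,s}(\A)$. The vector $\ov\sigma^{-1}\kappa_s(\gamma)=\ov o^{-1}\kappa_s(x)$ is rational and integral, so it lies in $V_{y,s}(k)$. In case (a) it vanishes at $v$, so it is zero.

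In case (b) it suffices to show that $\kappa_s(\Gamma\cap G_{y,s}(F))$ contains $\ov\sigma V_{y,s}(k)$. The group $V_{y,s}(k)$ is generated by the vectors $\kappa_s(x_0)$, where $x_0=u_a(z)$ with $a(y)=s$, or $x_0=\lambda(1+\eps^sz)$ with $\lambda\in X_*(T)$ and $s\in\Z$. Here $z\in A$.

Regard $z$ as a variable for a moment. Then $\Psi(\sigma')=\iota(\sigma')x_0\iota(\sigma')^{-1}$ is a morphism $\SL_2\to G$ over $\Z[z][[\eps]][\eps^{-1}]$. It has no pole in $\eps$. Indeed, by (F2) over the valuation ring $\Q(z)(\SL_2)[[\eps]]$, its value at the generic point of $\SL_2$ is integral. So $\Psi$ specializes to a morphism over $A$. It satisfies $\Psi(b'\sigma')=\iota(b')\Psi(\sigma')\iota(b')^{-1}$ for lower triangular $b'$. Hence
$$\Psi(\sigma)=g\Psi(o)g^{-1}\in G(F)\cap gG(\OO)g^{-1}=\Gamma.$$
Lifting $\sigma$ and $z$ to $R$, we see that $\Psi(\sigma)\in G_{y,s}(F)$ and $\kappa_s(\Psi(\sigma))=\ov\sigma\kappa_s(x_0)$, as required.

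\medskip

Finitely many applications of Step 3 bring $\gamma$ into $J(F)$. Lemma \ref{poincare-lem} now gives $f_m$.
\end{proof}

\section{Construction of wall data}\label{data-sec}

Until Sec.\ \ref{end-sec} we keep the assumptions of Section \ref{poincare-sec}. Let $h$ be the Coxeter number and $l$ the rank of $G$. Let $\rho^\vee$ be the coweight equal to $1$ on all simple roots.

Fix $t\in\ov F$ with a simple zero at $v$. In the setting of Theorem B, the Riemann--Roch theorem gives regular $1$-forms of orders exactly $0$ and $1$ at $v$. We then choose $\omega$ and $t$ so that these forms are $\omega$ and $t\omega$.

\subsection{Cyclic characters}

We call a pair $(y,r)$ with $r>0$ {\it cyclic} if there are affine roots $a_0,\dots,a_l$ with $a_j(y)=r$ whose gradients $\beta_0,\dots,\beta_l$ have the following property: $\beta_1,\dots,\beta_l$ is a basis of the root system, with highest root $-\beta_0$. Let $z_j$ be the coefficient of $E_{\beta_j}$ on $V_{y,r}$, and put
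$$X=tz_0+z_1+\dots+z_l.$$
The coefficient $t$ makes the next lemma hold even when $X$ is not a stable vector.

\begin{lemma}\label{cyclic-lem}
Let $(y,r)$ be cyclic, and let $U$ be the unipotent radical of a proper parabolic subgroup $Q\sub G_\KK$. Then $X\circ\kappa_r$ maps $G_{y,r}\cap U(\KK)$ onto $\ov F$.
\end{lemma}

\begin{proof}
By (F4), $Q=\gamma Q'\gamma^{-1}$ with $Q'\supset T$ and $\gamma\in G_{y,0}$. Define $x\in X_*(T)\otimes\R$ by $\beta_j(x)=-1/h$ for $j\ge1$. No root takes an integral value at $x$. Let $H^+\sub H_y(\ov F)$ be generated by the $u_\alpha(z)$ with $\val_v(z)+\alpha(x)>0$ and by the elements of $T(\ov F)$ congruent to $1$ at $v$. Applying (F4) to $H_y$, the valuation $\val_v$ and the point $x$, we get
$$H_y(\ov F)=H^+\,W_y\,(Q'\cap H_y)(\ov F),$$
where $W_y$ is the Weyl group of $H_y$. The last factor lifts to $Q'(\KK)\cap G_{y,0}$. The elements of $W_y$ lift to the normalizer of $T$ in $G_{y,0}$. So after changing $Q'$ we may assume that the image $\ov\gamma$ of $\gamma$ in $H_y(\ov F)$ lies in $H^+$.

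Filter $V_{y,r}(\ov F)$ by giving $zE_\alpha$ the degree $\val_v(z)+\alpha(x)$, and by using $\val_v$ on $\ft$. Then $\ov\gamma-1$ strictly raises degrees. The vectors $E'_0=t^{-1}E_{\beta_0}$ and $E'_j=E_{\beta_j}$ ($j\ge1$) all have degree $-1/h$, and $X$ equals $1$ on each of them. On vectors of larger degree $X$ vanishes at $v$. Hence $X(\ov\gamma E'_j)\ne0$ for all $j$.

The $\beta_j$ span $X^*(T)\otimes\R$ and satisfy a linear relation with positive coefficients. So some $\beta_j$ is a root of the unipotent radical of $Q'$. Then $\gamma u_{a_j}(R)\gamma^{-1}$ lies in $G_{y,r}\cap U(\KK)$, and its image under $\kappa_r$ is the line $\ov F\cdot\ov\gamma E'_j$.
\end{proof}

The restriction of $\psi$ to $\ov F_v$ is nontrivial on the dense subgroup $\ov F$. So Lemma \ref{cyclic-lem} shows that $\psi\circ X\circ\kappa_r$ is elliptic whenever it is defined.

For an integer $d>0$, the pair $(\frac dh\rho^\vee,\,i+\frac dh)$ is cyclic. Indeed, take the affine roots $\alpha+i$ with $\alpha$ simple, together with $-\theta+i+d$. Consequently
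\begin{equation}\label{cyclic-eq}
(y,\,i+d/h)\ \text{ is cyclic for every $y$ in the $(W\ltimes X_*(T))$-orbit of }(d/h)\rho^\vee.
\end{equation}

\subsection{Existence of wall data}

\begin{prop}\label{exist-prop}
If $n-i>\ell(G,p)$, then a wall datum exists. In the setting of Theorem B it can be chosen unramified.
\end{prop}

\begin{proof}
There are four cases. In each of them the last assertion follows from the regularity of $\omega$ and $t\omega$.

\medskip\noindent
{\bf Case 1}: types $A_1$, $A_2$, $B_2$, with $n-i\ge3$. Take $d=h$ in \eqref{cyclic-eq}. The orbit is the whole coweight lattice. It contains a minuscule fundamental coweight $y$, which lies on the wall. Put $r=i+1$ and
\begin{equation}\label{datum-eq}
J=G_{y,r},\qquad V=V_{y,r},\qquad\kappa=\kappa_r,\qquad\chi=\psi\circ X.
\end{equation}
The powers $\eps^j$ involved have $j\le r+1\le n-1$. So this is a wall datum.

\medskip\noindent
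{\bf Case 2}: types $A_3$, $A_5$, $B_3$, $C_3$, $D_4$, $G_2$. We choose $d<h$ so that the orbit in \eqref{cyclic-eq} meets the wall. For the classical types the following choices work, in the usual coordinates:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
&h&d&(d/h)\rho^\vee&y\\\hline
A_3&4&2&(\frac32,1,\frac12,0)&(1,\frac12,\frac12,0)\\
A_5&6&3&(\frac52,2,\frac32,1,\frac12,0)&(1,\frac12,\frac12,\frac12,0,0)\\
B_3&6&3&(\frac32,1,\frac12)&(\frac12,\frac12,0)\\
C_3&6&2&(\frac56,\frac12,\frac16)&(\frac12,\frac16,\frac16)\\
D_4&6&3&(\frac32,1,\frac12,0)&(\frac12,\frac12,0,0)
\end{array}$$
For $G_2$ take $d=3$. Since $\theta=3\alpha_1+2\alpha_2$, the closed alcove contains only two points of $\frac12X_*(T)$: the origin and a point $y$ on the wall. As $\rho^\vee/2\notin X_*(T)$, its orbit contains $y$.

Now use \eqref{datum-eq} with $r=i+d/h$. The powers $\eps^j$ involved have $j\le r+1<n$.

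\medskip\noindent
{\bf Case 3}: all other types. These are the types with $h\notin\{2,3,4,6\}$. So there is an integer $d$ prime to $h$ with $2\le d\le h-2$. No root is integral at $(d/h)\rho^\vee$. Hence the orbit of this point meets the open fundamental alcove in a point of $\frac1hX_*(T)$. Since $\theta$ has height $h-1$, the only such point is $y_1=\rho^\vee/h$. Thus $(y_1,r_1)$ is cyclic for $r_1=i+d/h$.

The point $y_1$ is not on the wall, so we enlarge the group. Put
$$y=y_1+\frac{\theta^\vee}{2h},\qquad r=r_1-\frac1{2h},\qquad r'=r_1+\frac1{2h}.$$
Then $y$ is on the wall. The inequalities $2\le d\le h-2$ give $i<r<r'<i+1$ and $r'<2r$. Let $J=G_{y,r}$ and $V=\bigoplus_{r\le s\le r'}V_{y,s}$, and let $\kappa$ be the homomorphism of (F3). The powers $\eps^j$ involved have $j\le r'+1<n$.

Let $a$ be an affine root with $a(y_1)\ge r_1$. If its gradient is not $\pm\theta$, then $|a(y)-a(y_1)|\le1/(2h)$. If its gradient is $\pm\theta$, then $a(y)$ is an integer and $a(y)\ge r_1-1/h>i$, so $a(y)\ge i+1$. Hence $G_{y_1,r_1}\sub J$.

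Moreover $d\not\equiv\pm1$ modulo $h$, so none of the affine roots $a_j$ of the cyclic pair has gradient $\pm\theta$. Thus $r\le a_j(y)\le r'$, and the formula for $X$ defines a linear form on $V$. The homomorphisms $X\circ\kappa$ and $X\circ\kappa_{r_1}$ agree on the generators of $G_{y_1,r_1}$, hence on this whole group. By Lemma \ref{cyclic-lem}, the character $\chi=\psi\circ X$ completes the wall datum.

\medskip\noindent
{\bf Case 4}: type $B_2$ with $p=2$. Write the roots as $\pm e_1\pm e_2$, $\pm2e_1$, $\pm2e_2$, with $\theta=2e_1$. Take $y=(\frac12,0)$ and $r=i+\frac12$. The space $V_{y,r}$ is the sum of the four short root lines. Let $J^+\sub G_{y,i+1}$ be the preimage of $\ft+\fg_\theta+\fg_{-\theta}\sub V_{y,i+1}$.

The bracket of two short root vectors lies in $\ft$ or is divisible by $2$. So (F2) gives $[G_{y,1/2},J]\sub J^+$. In particular $J/J^+$ is abelian. It is identified with $V(\ov F)=\ov F^6$ by the coordinates $x_\pm$, $x'_\pm$, $z_\pm$ of the affine roots
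$$(e_1\pm e_2)+i,\qquad(-e_1\pm e_2)+i+1,\qquad\pm2e_2+i+1.$$
This defines $\kappa$.

Put $\delta=1$ if $i=0$, and $\delta=0$ if $i>0$. The group $\iota(\SL_2(R))$ normalizes $J^+$. By the commutator relations, $u_{-\theta}(\eps c)$ and $u_\theta(\eps^{-1}c)$ act on each triple $(x,x',z)=(x_\pm,x'_\pm,z_\pm)$ by
$$(x,x',z)\mapsto(x,\ x'+\ov cx,\ z+\delta\ov cx^2)\quad\text{and}\quad(x,x',z)\mapsto(x+\ov cx',\ x',\ z+\delta\ov cx'^2).$$
The factor $\delta$ appears because the quadratic terms occur at the power $\eps^{2i+1}$. So $\kappa$ is equivariant for the action of $\SL_2$ on $V$ which is standard on $(x,x')$ and fixes $z+\delta xx'$. In characteristic $2$ this is an action by group automorphisms.

Choose $\lambda\in\ov F$ such that $\lambda\omega/dt$ is regular at $v$ and its value there has trace $1$ over $\F_2$. In the setting of Theorem B we take $\lambda\in k$. Then $\lambda\omega/dt$ is not of the form $a^2+a$ with $a\in\ov F$. Define
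$$\chi=\begin{cases}\psi(z_++tz_-+x_++x'_-),&i>0,\\\psi(z_++tz_-+\lambda x_-+x'_-),&i=0.\end{cases}$$

It suffices to check ellipticity for maximal parabolic subgroups $Q=\gamma Q'\gamma^{-1}$, where $Q'\supset T$ and $\gamma\in G_{y,0}$. Let $U'$ be the unipotent radical of $Q'$. Note that $H_y(\ov F)$ is the product of the two commuting long root subgroups of type $\SL_2$ and of $T(\ov F)$.

Suppose first that one of $\pm2e_2$ is a root of $U'$. The conjugate by $\gamma$ of the corresponding root subgroup of $J$ maps onto a line in the $(z_+,z_-)$-plane. This line is spanned by a vector $(c_1^2,c_2^2)\ne0$. Since $t$ is not a square, $c_1^2+tc_2^2\ne0$. So $\chi_v$ is nontrivial on this line.

Otherwise the Levi subgroup of $Q'$ has roots $\pm2e_2$. Then we may assume that $U'$ has roots $2e_1$, $e_1\pm e_2$ and that $\gamma\in G_{y,1/2}\,\iota(\sigma)$ with $\sigma\in\SL_2(R)$. Let $(c_1,c_2)$ be the first column of $\ov\sigma$. For each of the two signs, the image of $J\cap\gamma U'(\KK)\gamma^{-1}$ in $V(\ov F)$ contains the subgroup
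$$(x_\pm,x'_\pm,z_\pm)=(c_1x,\ c_2x,\ \delta c_1c_2x^2),\qquad x\in\ov F.$$
For $i>0$, the character $\chi$ restricts to $\psi(c_1x)$ and to $\psi(c_2x)$ on these two subgroups, and one of these is nontrivial.

For $i=0$ we use the Cartier operator $\mathcal C((a^2+tb^2)dt)=b\,dt$. It satisfies $\psi_{\ov C}(x^2\omega')=\psi_{\ov C}(x\,\mathcal C\omega')$. So the two restrictions of $\chi$ are $x\mapsto\psi_{\ov C}(x\omega_\pm)$, where
$$\omega_+=\mathcal C(c_1c_2\omega),\qquad\omega_-=(\lambda c_1+c_2)\omega+\mathcal C(tc_1c_2\omega).$$
We must show that $\omega_+$ and $\omega_-$ are not both zero. If $c_1=0$, then $\omega_-\ne0$. Otherwise rescale $x$ so that $c_1=1$. If $\omega_+=0$, then $c_2\omega=a^2dt$ for some $a\in\ov F$. Then $\omega_-=\lambda\omega+(a^2+a)dt$, which is nonzero by the choice of $\lambda$. Thus $\chi\circ\kappa$ is elliptic.
\end{proof}

\subsection{Proofs of Theorems A(2) and B}\label{end-sec}

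Let $G$ be reductive with $n-i>\ell(G,p)$. Write $G^{\rm ad}=G_1\times\dots\times G_s$ with simple factors, ordered so that $n-i>\ell(G_1,p)$. Propositions \ref{exist-prop} and \ref{wall-prop} give a level $K_1$, elements $g_m$ and functions $f_m$ for $G_1$.

For each factor $G_j$ with $j>1$, we apply Lemma \ref{poincare-lem} with $g=1$ and with the elliptic character of the cyclic pair $(0,n-1)$. Here $J(\A)=G_j(\eps^{n-1}\A)$. The hypotheses of the lemma hold for small $K_j$, because $G_j(F/\eps^{n-1}F)$ is discrete in $G_j(\A/\eps^{n-1}\A)$. In the setting of Theorem B they hold for $K_j=G_j(\OO)$. Indeed, the character is then unramified, and the integral elements of $G_j(F/\eps^{n-1}F)$ form the group $G_j(A/\eps^{n-1}A)$, which lifts to $G_j(A)$. In both cases we get a finitely supported $i$-cuspidal function $f^{(j)}$ with $f^{(j)}(1)\ne0$.

The product $f_m\otimes f^{(2)}\otimes\dots\otimes f^{(s)}$ is $i$-cuspidal on $G^{\rm ad}$. Pull it back to $G(\A)$, and restrict it to the part lying over the trivial $G/G'$-bundle $L_0$. Both operations preserve $i$-cuspidality, because the unipotent radicals of $G$ lie in $G'$ and map isomorphically to those of $G^{\rm ad}$. We obtain functions
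$$\widetilde f_m\in\C^i_\cusp(\Bun_G^{L_0}(C,K)),$$
where $K$ is the preimage of $\prod K_j$ in $G(\OO)$. In the setting of Theorem B we have $K=G(\OO)$.

Each $\widetilde f_m$ has bounded support, hence finite support. It is nonzero at the lift of $g_m$ which comes from the simply connected cover, and these points are pairwise distinct. So the $\widetilde f_m$ span an infinite-dimensional space. The same then holds at every smaller level. For an arbitrary $L$, apply a right translation by a suitable element of $G(\A)$; this only conjugates the level.

Finally, $i$-cuspidality is a system of linear equations, each involving finitely many values of the function. So $\C^i_\cusp(\Bun^L_G(C,K))$ is the full dual of a vector space. Being infinite-dimensional, it has uncountable dimension. Since $\Bun^L_G(C,K)$ is countable, the space contains functions with infinite support. Such a function is not Hecke-bounded, because a set $Z(\A)S$ with $S$ finite meets $\Bun^L_G(C,K)$ in a finite set. \qed

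\begin{thebibliography}{BKP}

\bibitem[BK]{BK} A.~Braverman, D.~Kazhdan, {\it Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, Proc. Int. Cong. Math. 2022, Vol.~2, 796--824.

\bibitem[BKP]{BKP} A.~Braverman, D.~Kazhdan, A.~Polishchuk, {\it Automorphic functions for nilpotent extensions of curves over finite fields}, arXiv:2303.16259.

\bibitem[BT]{BT} F.~Bruhat, J.~Tits, {\it Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem[GR]{GR} B.~Gross, M.~Reeder, {\it Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. 154 (2010), 431--508.

\bibitem[H1]{H1} G.~Harder, {\it Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969), 33--54.

\bibitem[H2]{H2} G.~Harder, {\it Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974), 249--306.

\bibitem[Hu]{Hu} T.~W.~Hungerford, {\it On the structure of principal ideal rings}, Pacific J. Math. 25 (1968), 543--547.

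\bibitem[KY]{KY} D.~Kazhdan, A.~Yom Din, {\it On irreps of a Hecke algebra of a non-reductive group}, arXiv:2209.05536.

\bibitem[Ko]{Ko} B.~Kostant, {\it The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem[L]{L} S.~Langton, {\it Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[MW]{MW} C.~M\oe glin, J.-L.~Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[MP]{MP} A.~Moy, G.~Prasad, {\it Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994), 393--408.

\bibitem[RY]{RY} M.~Reeder, J.-K.~Yu, {\it Epipelagic representations and invariant theory}, J. Amer. Math. Soc. 27 (2014), 437--477.

\bibitem[W]{W} K.~F.~Wong, {\it Automorphic functions for square-zero extensions of curves over finite fields}, arXiv:2608.02514.

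\end{thebibliography}

\end{document}
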